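# The range of the strong dichotomy for inverse limits of groups

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 Ranks**

[We define ordinal ranks for the range of a homomorphism and estimate the rank of an infinite product.]

**§2 Groups of cardinality below $2^\mu$**

[We prove the dichotomy at $\mu$ for groups of any size below $2^\mu$. This bound is optimal.]

**§3 Free groups**

[If $\theta=\theta^{\aleph_0}<\lambda\le 2^\theta$, the dichotomy fails at $\lambda$, already for $\theta$ closed subgroups.]

**§4 Which cardinals have the dichotomy**

[We combine §2 and §3, and show that below the continuum the full statement is independent of ZFC.]

## §0 Introduction

The index of the range of a homomorphism between inverse limits of groups tends to skip cardinals of countable cofinality. Shelah [Sh:664] proved this at strong limit cardinals, for many homomorphisms at once. We ask how large the groups may be, and whether "strong limit" is needed. The notation is adapted from [Sh:664, 5.1].

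**0.1 Definition.** 1) A *system* $\mathcal A$ consists of:

- (a) an inverse system of groups $\langle G_n:n<\omega\rangle$, with limit $G$;
- (b) a nonempty set $I$ and, for $t\in I$, an inverse system of groups $\langle H^t_n:n<\omega\rangle$, with limit $H^t$;
- (c) homomorphisms $\sigma^t_n:H^t_n\to G_n$ commuting with the bonding maps, and hence inducing $\sigma^t:H^t\to G$.

Each limit carries the limit of the discrete topologies. We write $f\restriction n$ for the $n$-th projection, and put $V_n=\{f\in G:f\restriction n=e\}$ and $A^t=\operatorname{Rang}(\sigma^t)$.

2) Let $f\,\mathcal E_t\,g$ mean $fg^{-1}\in A^t$. A subset of $G$ is *$J$-separated* if its members are pairwise $\mathcal E_t$-inequivalent for every $t\in J$. We omit $J$ when $J=I$. Right translations preserve separatedness.

3) $\operatorname{nu}(\mathcal A)$ is the supremum of the cardinals $\kappa$ such that every $V_n$ has a separated subset of size $\kappa$. We write $\operatorname{nu}(\mathcal A)=^+\kappa$ when the supremum is $\kappa$ and is attained.

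4) $\mathcal A$ is a *$(\lambda,I)$-system* if $I$ and all $G_n,H^t_n$ have size $\le\lambda$. It is *strict* if they all have size $<\lambda$.

A $(\lambda,I)$-system has $|G|\le\lambda^{\aleph_0}$. So for $\lambda$ of cofinality $\aleph_0$ the natural statement is

$$(*)_\lambda\qquad\text{every }(\lambda,I)\text{-system with }\operatorname{nu}(\mathcal A)\ge\lambda\text{ has }\operatorname{nu}(\mathcal A)=^+\lambda^{\aleph_0}.$$

The main theorem of [Sh:664, 1.1, 5.9, 5.21] gives $(*)_\lambda$ when $\lambda$ is $\aleph_0$ or a strong limit, in which case $\lambda^{\aleph_0}=2^\lambda$. Earlier, Grossberg and Shelah [GrSh:302a] treated strict systems with $I$ finite, following their work on $\operatorname{Ext}_p(G,\mathbb Z)$ in [GrSh:302].

Two other extensions have been studied. For general definable equivalence relations, the answer depends on large cardinals [Sh:724]. For systems of uncountable length, related quotients can have size exactly $\lambda$ [ShVs:644].

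Our first result replaces the bound $\le\mu$ on the groups by $<2^\mu$.

**0.2 Theorem.** Assume

- (a) $\mu$ is $\aleph_0$ or a strong limit of cofinality $\aleph_0$;
- (b) $\mathcal A$ is a system with $|I|\le\mu$ and $\operatorname{nu}(\mathcal A)\ge\mu$;
- (c) $|H^t_n|<2^\mu$ for all $t,n$.

Then every $V_n$ has a separated subset of size $2^\mu$.

There is no restriction on the $G_n$. Clause (c) cannot be weakened to $\le2^\mu$, see 2.3. The theorem follows from 2.2, which has a weaker hypothesis than (b) and assumes no bound on the groups.

Our second result is a counterexample, proved in ZFC from the stated inequalities.

**0.3 Theorem.** If $\theta=\theta^{\aleph_0}<\lambda\le2^\theta$ and $\operatorname{cf}(\lambda)=\aleph_0$, then there is a strict $(\lambda,I)$-system with $|I|=\theta$, all $A^t$ closed, and $\operatorname{nu}(\mathcal A)=^+\lambda$.

The two results cover complementary ranges of $\lambda$, see 4.2. They give in particular:

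**0.4 Conclusion.** Suppose $\operatorname{cf}(\lambda)=\aleph_0$ and $\kappa^{\aleph_0}<\lambda$ for every $\kappa<\lambda$. Then $(*)_\lambda$ holds if and only if $\lambda$ is a strong limit.

This applies to $\aleph_\omega$ whenever $2^{\aleph_0}<\aleph_\omega$. Under the singular cardinal hypothesis it applies to every $\lambda>2^{\aleph_0}$ of countable cofinality.

For $\aleph_0<\lambda<2^{\aleph_0}$, the dichotomy holds in ZFC when $I$ is countable, while $(*)_\lambda$ itself is independent. The cases we do not settle are listed in 4.4.

The ranks of §1 are a variant of those in [GrSh:302a] and [Sh:664, §5], and resemble Solecki's approximations to a Polishable subgroup [So]. The use of the Erdős–Rado theorem comes from the same two papers. Making late factors have high rank is an idea of [GrSh:302a]. Here we choose one factor at a time and take a lower limit of ranks along each branch. This avoids enumerating the groups $H^t_n$. In §3 we use the derivatives of Fox [Fo].

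## §1 Ranks

In this section we fix $t\in I$ and omit it. Let $U_j=\{h\in H:h\restriction j=e\}$ and $A_j=\sigma(U_j)$. Then $A_j$ is normal in $A$, and $A_{j+1}\subseteq A_j\subseteq V_j$.

**1.1 Definition.** By induction on the ordinal $\gamma$, for all $j<\omega$, let

$$A_j[0]=V_j,\qquad A_j[\gamma+1]=A_j\cdot A_{j+1}[\gamma],\qquad A_j[\delta]=\bigcap_{\gamma<\delta}A_j[\gamma]\quad(\delta\text{ limit}).$$

**1.2 Claim.** 1) $A_j[\gamma]$ is a subgroup of $G$ which contains $A_j$ and is normalized by $A$. It decreases with $j$ and with $\gamma$.

2) $\bigcap_\gamma A_j[\gamma]=A_j$.

3) Suppose $x_n\in A_j[\gamma]$ for all $n$, and for each $i$ we have $x_n\in A_i[\gamma]$ for all large enough $n$. Then $\lim_n x_n\cdots x_1x_0$ exists and lies in $A_j[\gamma]$.

*Proof.* 1) Use induction on $\gamma$. The product $A_jA_{j+1}[\gamma]$ is a group because the first factor normalizes the second. Both factors are normalized by $A$ and lie in $A_j[\gamma]$. Also $A_{j+1}A_{j+2}[\gamma]\subseteq A_jA_{j+1}[\gamma]$. The zero and limit cases are immediate.

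2) Choose $\gamma$ such that $A_i[\gamma+1]=A_i[\gamma]$ for all $i$, and let $f\in A_j[\gamma]$. Using $A_i[\gamma]=A_iA_{i+1}[\gamma]$ repeatedly, we find $h_i\in U_i$ for $i\ge j$ such that

$$f\in\sigma(h_j\cdots h_i)\,V_{i+1}\qquad\text{for all }i\ge j.$$

The products $h_j\cdots h_i$ converge to some $h\in U_j$, and $f=\sigma(h)$.

3) The limit exists because $x_n\to e$ and the $V_i$ are normal. We use induction on $\gamma$, for all $j$ and all sequences. For $\gamma=0$, note that $V_j$ is closed. The limit case is immediate.

Let $\gamma=\beta+1$. Choose $j(n)\ge j$ tending to infinity with $x_n\in A_{j(n)}[\gamma]$. Write $x_n=\sigma(h_n)y_n$ with $h_n\in U_{j(n)}$ and $y_n\in A_{j(n)+1}[\beta]$. Put

$$y'_n=\sigma(h_{n-1}\cdots h_0)^{-1}\,y_n\,\sigma(h_{n-1}\cdots h_0).$$

Then $y'_n\in A_{j(n)+1}[\beta]$ by (1), and

$$x_n\cdots x_0=\sigma(h_n\cdots h_0)\,y'_n\cdots y'_0.$$

The first factor converges to a member of $A_j$. By the induction hypothesis, $y'_n\cdots y'_0$ converges to a member of $A_{j+1}[\beta]$. $\square_{1.2}$

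**1.3 Definition.** Let $\operatorname{rk}_j(f)$ be $-1$ if $f\notin V_j$, and $\infty$ if $f\in A_j$. Otherwise it is the largest $\gamma$ with $f\in A_j[\gamma]$. We write $\operatorname{rk}^t_j$ and $A^t_j$ when $t$ varies.

**1.4 Fact.**

- (a) $\operatorname{rk}_j(f^{-1})=\operatorname{rk}_j(f)$.
- (b) $\operatorname{rk}_j(fg)\ge\min\{\operatorname{rk}_j(f),\operatorname{rk}_j(g)\}$, with equality if the two ranks differ.
- (c) $\operatorname{rk}_j(zf)=\operatorname{rk}_j(fz)$ for $z\in A$.
- (d) $\operatorname{rk}_{j+1}(f)\le\operatorname{rk}_j(f)$, and the inequality is strict if $0\le\operatorname{rk}_{j+1}(f)<\infty$.

*Proof.* Clauses (a) and (b) hold for any decreasing chain of subgroups. Clause (c) holds because $A$ normalizes the chain. For (d), use $A_{j+1}[\gamma]\subseteq A_j[\gamma+1]$. $\square_{1.4}$

## §2 Groups of cardinality below $2^\mu$

**2.0 Hypothesis.** $\mu$ is $\aleph_0$ or a strong limit of cofinality $\aleph_0$.

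Fix cardinals $2\le\mu_0<\mu_1<\cdots$ with supremum $\mu$. For $\alpha\le\omega$ let $T_\alpha=\prod_{n<\alpha}\mu_n$. Then $|T_n|<\mu$, and each member of $T_n$ has $\mu^{\aleph_0}=2^\mu$ extensions in $T_\omega$.

**2.1 Lemma.** Assume

- (a) $V_n$ has $J$-separated subsets of every size $<\mu$;
- (b) $W\subseteq G$ and $|W|<\mu$;
- (c) $R$ is a set of fewer than $\mu$ functions of the form $\operatorname{rk}^t_j$.

Then there is $x\in V_n\setminus\bigcup_{t\in J}A^t$ such that

$$r(xw)=\min\{r(x),r(w)\}\qquad\text{for all }r\in R,\ w\in W.$$

*Proof.* Let $\kappa=|R\times W|$. There is $\chi<\mu$, $\chi\ge3$, such that every colouring of $[\chi]^2$ with $\kappa$ colours has a monochromatic triangle. For finite $\kappa$ this is Ramsey's theorem. For infinite $\kappa$, the Erdős–Rado theorem allows $\chi=(2^\kappa)^+$.

Let $\langle u_a:a<\chi\rangle$ list a $J$-separated subset of $V_n$ without repetition. For $a<b$ put $x_{ab}=u_bu_a^{-1}$, which lies in $V_n\setminus\bigcup_{t\in J}A^t$.

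Suppose no $x_{ab}$ is as required. Colour $\{a,b\}$ by a pair $(r,w)$ for which it fails. By 1.4(b), failure means

$$r(x_{ab}w)>r(x_{ab})=r(w).$$

Take $a<b<c$ monochromatic, with colour $(r,w)$. Since $x_{bc}=(x_{ac}w)(x_{ab}w)^{-1}$, we get $r(x_{bc})>r(w)$. But the colour of $\{b,c\}$ gives $r(x_{bc})=r(w)$, a contradiction. $\square_{2.1}$

**2.2 Theorem.** Assume

- (A) $\mathcal A$ is a system, $|I|\le\mu$, and $I=\bigcup_{m<\omega}I_m$;
- (B) for all $m,n$, the set $V_n$ has $I_m$-separated subsets of every size $<\mu$.

Then there is a one-to-one map $\eta\mapsto f_\eta$ from $T_\omega$ into $G$ such that:

- $(\alpha)$ if $\eta\restriction n=\nu\restriction n$ then $f_\eta f_\nu^{-1}\in V_n$, so the map is continuous;
- $(\beta)$ for $t\in I$, each $\mathcal E_t$-class contains at most $\sum_n|H^t_n|$ of the $f_\eta$;
- $(\gamma)$ if $|H^t_n|\le\mu$ for all $n$, then the $f_\eta$ are pairwise $\mathcal E_t$-inequivalent.

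When $I$ is countable we may take the $I_m$ to be singletons. So in that case it suffices to check (B) for each subgroup separately.

*Proof.*

**Stage A: the construction.** Choose $Z\subseteq G$ with $e\in Z$ and $|Z|\le\mu$ such that, for every $t$ as in $(\gamma)$,

$$(*)_1\qquad A^t=(Z\cap A^t)\,A^t_j\quad\text{for all }j.$$

This is possible because $[A^t:A^t_j]\le|H^t_j|$. Write $Z$ as an increasing union of sets $Z_n$ of size $<\mu$.

Choose sets $J_n\subseteq I$ of size $<\mu$, each contained in some $I_m$, so that every $t\in I$ lies in infinitely many $J_n$. Let

$$R_n=\{\operatorname{rk}^t_j:j\le n,\ t\in J_0\cup\dots\cup J_n\}.$$

Well-order $\bigcup_nT_{n+1}$ with shorter sequences first. We choose $x_\rho$ by induction along this order. Given $\rho\in T_{n+1}$, let $W_\rho$ consist of the products of at most $2n+2$ factors taken from $Z_n$, the earlier $x_{\rho'}$, and their inverses. Then $|W_\rho|<\mu$. By 2.1 we can choose $x_\rho$ so that

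$$(*)_2\qquad x_\rho\in V_n\setminus\bigcup_{t\in J_n}A^t,\qquad r(x_\rho w)=\min\{r(x_\rho),r(w)\}\quad(r\in R_n,\ w\in W_\rho).$$

For $\eta\in T_\omega$ let

$$f_\eta=\lim_n x_{\eta\restriction(n+1)}\cdots x_{\eta\restriction2}\,x_{\eta\restriction1}.$$

Clause $(\alpha)$ is clear. For the rest of the proof fix $t\in I$ and omit it.

**Stage B: the ranks along one branch.** Fix $\eta$ and write $x_n=x_{\eta\restriction(n+1)}$. Let

$$\alpha_j=\sup_{m\ge j}\ \min_{n\ge m}\operatorname{rk}_j(x_n).$$

We have $\operatorname{rk}_j(x_n)\ge0$ for $n\ge j$, and $\operatorname{rk}_j(x_n)<\infty$ whenever $t\in J_n$. Hence $\alpha_j$ is an ordinal. Let $\alpha(\eta)=\min_j\alpha_j$, choose $j_0$ where the minimum is attained, and put $j(\eta)=j_0+1$.

$(*)_3$ If $\gamma<\alpha(\eta)$ and $i<\omega$, then $\operatorname{rk}_i(x_n)>\gamma$ for all large enough $n$.

[Why? Because $\gamma<\alpha_i$.]

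$(*)_4$ If $j\ge j(\eta)$, then $\operatorname{rk}_j(x_n)<\alpha(\eta)$ for infinitely many $n$.

[Why? Infinitely many $n>j_0$ satisfy $\operatorname{rk}_{j_0}(x_n)\le\alpha(\eta)$. For these, $0\le\operatorname{rk}_{j_0+1}(x_n)<\infty$. So 1.4(d) gives $\operatorname{rk}_j(x_n)\le\operatorname{rk}_{j_0+1}(x_n)<\operatorname{rk}_{j_0}(x_n)$.]

**Stage C: two branches.** We prove:

$(*)_5$ If $\eta\ne\nu$, $j\ge\max\{j(\eta),j(\nu)\}$ and $z\in Z\cap A$, then $f_\eta f_\nu^{-1}\notin zA_j$.

Write $r=\operatorname{rk}_j$, $x_n=x_{\eta\restriction(n+1)}$, $y_n=x_{\nu\restriction(n+1)}$, and

$$q_n=x_{n-1}\cdots x_0\,y_0^{-1}\cdots y_{n-1}^{-1}.$$

By $(*)_4$ we can choose $k\ge j$ such that $r\in R_k$, $z\in Z_k$, $\eta\restriction k\ne\nu\restriction k$, and

$$\gamma:=\min\{r(x_k),r(y_k)\}<\min\{\alpha(\eta),\alpha(\nu)\}.$$

For $n\ge k$ we claim that

$$(*)_6\qquad r(z^{-1}q_{n+1})=\min\{r(x_n),\ r(z^{-1}q_n),\ r(y_n)\}.$$

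[Why? Let $x=x_\rho$ with $\rho\in T_{n+1}$. Let $q$ be a product of at most $2n+1$ earlier elements $x_{\rho'}$ and their inverses. Then $qz^{-1}$ and $q^{-1}z$ belong to $W_\rho$. By $(*)_2$ and 1.4(a),(c),

$$r(z^{-1}xq)=r(xqz^{-1})=\min\{r(x),r(z^{-1}q)\},$$

$$r(z^{-1}qx^{-1})=r(xq^{-1}z)=\min\{r(x),r(z^{-1}q)\}.$$

Now $q_{n+1}=x_nq_ny_n^{-1}$, and $x_n,y_n$ were chosen at different steps, both after all the factors of $q_n$. Use these identities to remove first the one chosen later, and then the other.]

By $(*)_6$, we have $r(z^{-1}q_m)\le\gamma$ for every $m>k$. By $(*)_3$ and 1.2(3), for large enough $m$ both

$$a=\lim_nx_n\cdots x_m\qquad\text{and}\qquad b=\lim_ny_n\cdots y_m$$

lie in $A_j[\gamma+1]$. For such an $m>k$,

$$z^{-1}f_\eta f_\nu^{-1}=(z^{-1}az)\,(z^{-1}q_m)\,b^{-1}.$$

The outer factors lie in $A_j[\gamma+1]$ and the middle one does not. So the product is outside $A_j[\gamma+1]$, hence outside $A_j$. This proves $(*)_5$.

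**Stage D: conclusion.** Taking $z=e$ in $(*)_5$ shows that the map is one-to-one. Clause $(\gamma)$ follows from $(*)_1$ and $(*)_5$.

For $(\beta)$, consider the $\eta$ for which $f_\eta$ lies in a given class $Af$, and write $f_\eta=\sigma(h_\eta)f$. Suppose $j(\eta)=j(\nu)=j$ and $h_\eta\restriction j=h_\nu\restriction j$. Then $f_\eta f_\nu^{-1}\in A_j$, so $\eta=\nu$ by $(*)_5$. Thus $\eta\mapsto(j(\eta),h_\eta\restriction j(\eta))$ is one-to-one on the set considered. $\square_{2.2}$

*Proof of 0.2.* Apply 2.2 with all $I_m=I$. Let $\kappa=\mu+\sup_{t,n}|H^t_n|$. Since $\operatorname{cf}(2^\mu)>\mu$, we have $\kappa<2^\mu$.

Fix $n$ and $\rho\in T_n$. On the $2^\mu$ elements $f_\eta$ with $\eta\restriction n=\rho$, join two if they are $\mathcal E_t$-equivalent for some $t$. By $(\beta)$ each vertex has at most $\kappa$ neighbours. So each connected component has size at most $\kappa$, and there are $2^\mu$ components.

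One point from each component gives a separated set. By $(\alpha)$, a right translate of this set lies in $V_n$. $\square_{0.2}$

**2.3 Claim.** There is a system of abelian groups with $|I|=1$, $|G_n|<\mu$, $|H_n|=2^\mu$ and $\operatorname{nu}(\mathcal A)=^+\mu$.

*Proof.* Let $B_k$ be a vector space over $\mathbb Z/2\mathbb Z$ of dimension $\mu_k$, and let $G_n=\prod_{k<n}B_k$. The quotient of $G$ by $\bigoplus_kB_k$ has dimension $2^\mu$. So there is a subspace $A\supseteq\bigoplus_kB_k$ of index $\mu$ in $G$.

Let $H_n=A$, with identity bonding maps, and let $\sigma_n$ be the projection. Since $A$ is dense, every $V_n$ meets all of its cosets. $\square_{2.3}$

The next consequence is classical for countable groups and $\mu=\aleph_0$; compare [Gr].

**2.4 Conclusion.** If $\langle B_n,p_n:B_{n+1}\to B_n\rangle$ is a tower of abelian groups, each of size $<2^\mu$, then $|\lim^1B_n|<\mu$ or $|\lim^1B_n|\ge2^\mu$.

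*Proof.* Let $G_n=\prod_{k<n}B_k$, $H_n=\prod_{k\le n}B_k$, and $\sigma(b)_k=b_k-p_k(b_{k+1})$. The cokernel of $\sigma$ is $\lim^1B_n$. The range is dense, since finitely many of these equations can be solved from the top down. Hence $\operatorname{nu}(\mathcal A)=|\lim^1B_n|$, and 0.2 applies. $\square_{2.4}$

## §3 Free groups

Here we prove 0.3. The separated set will consist of $\lambda$ free generators. We then cover $G$ by $\lambda$ cosets of closed subgroups, each of which keeps these generators apart.

**3.0 Hypothesis.** $\theta=\theta^{\aleph_0}<\lambda\le2^\theta$ and $\operatorname{cf}(\lambda)=\aleph_0$.

**3.1 Definition.** 1) Fix $X\subseteq{}^\theta2$ of size $\lambda$, whose members we call *letters*. Write $X$ as an increasing union of sets $X_n$ of size $<\lambda$.

Let $F$ be the free group on $X$, and let $G_n\subseteq F$ be generated by $X_n$. The bonding map $G_{n+1}\to G_n$ fixes the letters of $X_n$ and sends the other letters to $e$. Let $G$ be the inverse limit.

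For $a\in X$, define $\hat a\in G$ by $\hat a\restriction n=a$ if $a\in X_n$, and $\hat a\restriction n=e$ otherwise.

2) Let $F'$ be the free group on the set ${}^\omega2$. For $s\in{}^\omega\theta$, let $c_s:F\to F'$ be the homomorphism sending each letter $a$ to the generator $a\circ s$.

3) For $s\in{}^\omega\theta$ and $a\in X$, let $D_{s,a}:F\to\mathbb Z[F']$ be the unique map satisfying

$$D_{s,a}(ww')=D_{s,a}(w)+c_s(w)D_{s,a}(w')$$

which sends $a$ to $1$ and the other letters to $0$. It exists as the first coordinate of a homomorphism $F\to\mathbb Z[F']\rtimes F'$. Let $\chi_{s,a}(w)\in\mathbb Z$ be the coefficient of $e$ in $D_{s,a}(w)$.

**3.2 Fact.** 1) For each countable $Y\subseteq X$ there is $s$ such that $c_s$ is one-to-one on $Y$.

2) If $c_s(w)=c_s(w')$, then $\chi_{s,a}(ww'^{-1})=\chi_{s,a}(w)-\chi_{s,a}(w')$.

3) Suppose $c_s$ is one-to-one on the letters of the reduced word $w$. Then $\chi_{s,a}(w)=1$ if $w$ begins with $a^{+1}$, and $\chi_{s,a}(w)=0$ otherwise.

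*Proof.* 1) For each two distinct members of $Y$, put into the range of $s$ a coordinate at which they differ.

2) Apply the product rule to $w=(ww'^{-1})w'$, using $c_s(ww'^{-1})=e$.

3) Let $w=b_1^{\varepsilon_1}\cdots b_\ell^{\varepsilon_\ell}$ with $\varepsilon_i=\pm1$, and let $w_i$ be its initial segment of length $i$. The product rule gives

$$D_{s,a}(w)=\sum_{b_i=a,\ \varepsilon_i=1}c_s(w_{i-1})\ -\sum_{b_i=a,\ \varepsilon_i=-1}c_s(w_i).$$

Applying $c_s$ letter by letter leaves $w$ reduced. So $c_s(w_i)=e$ only when $i=0$. $\square_{3.2}$

**3.3 Definition.** Let $I$ be the set of triples $t=(s,u,d)$ where $s\in{}^\omega\theta$, $u\subseteq\omega$ is infinite, and $d:u\to{}^\omega2$ is one-to-one. For such $t$, let $A^t$ be the set of $f\in G$ such that for every $n\in u$:

- (a) $c_s(f\restriction n)=e$;
- (b) $\chi_{s,a}(f\restriction n)=0$ for every letter $a$ with $c_s(a)\ne d(n)$.

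By 3.2(2), these conditions define a subgroup of $G_n$ for each $n\in u$. So $A^t$ is a closed subgroup of $G$.

Let $H^t_n$ be the projection of $A^t$ to $G_n$, and let $\sigma^t_n$ be the inclusion. Since $A^t$ is closed, it is the range of $\sigma^t$. Also $|I|=\theta^{\aleph_0}=\theta$. We have therefore defined a strict $(\lambda,I)$-system $\mathcal A$.

**3.4 Claim.** If $a\ne b$ are letters and $t\in I$, then $\hat a\hat b^{-1}\notin A^t$.

*Proof.* Let $t=(s,u,d)$. Since $d$ is one-to-one, there is $n\in u$ with $a,b\in X_n$ and $d(n)\ne c_s(a)$. The projection of $\hat a\hat b^{-1}$ to $G_n$ is $ab^{-1}$.

If $c_s(a)\ne c_s(b)$, then 3.3(a) fails. Otherwise $\chi_{s,a}(ab^{-1})=1$ by 3.2(2), and 3.3(b) fails. $\square_{3.4}$

**3.5 Claim.** Every separated subset of $G$ has size at most $\lambda$.

*Proof.* We assign a code to each $f\in G$. Only countably many letters occur in the reduced words $f\restriction n$. By 3.2(1), choose $s$ with $c_s$ one-to-one on them.

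Let $a_n=a$ if $f\restriction n$ begins with $a^{+1}$. If there is no such letter, let $a_n=*$, a new symbol. There is an infinite $u\subseteq\omega$ for which one of the following holds.

*Case 1: $a_n$ is constant on $u$.* Let $p$ be its value, and let $d:u\to{}^\omega2$ be any one-to-one function.

*Case 2: the $a_n$ for $n\in u$ are distinct letters.* Let $p=*$ and $d(n)=c_s(a_n)$. Then $d$ is one-to-one by the choice of $s$.

In both cases $t=(s,u,d)\in I$, and 3.2(3) gives:

$(*)$ if $n\in u$ and $a$ is a letter with $c_s(a)\ne d(n)$, then $\chi_{s,a}(f\restriction n)$ is $1$ when $a=p$, and is $0$ otherwise.

The code of $f$ is

$$\bigl(t,\ \langle c_s(f\restriction n):n<\omega\rangle,\ p\bigr).$$

There are at most $\theta\cdot2^{\aleph_0}\cdot\lambda=\lambda$ codes.

Suppose $f$ and $g$ have the same code, with first entry $t$. The second entry shows that $fg^{-1}$ satisfies 3.3(a). By $(*)$ and 3.2(2) it satisfies 3.3(b). Hence $f\,\mathcal E_t\,g$. So distinct members of a separated set have distinct codes. $\square_{3.5}$

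*Proof of 0.3.* By 3.4, the set $\{\hat a:a\in X\setminus X_n\}$ is a separated subset of $V_n$ of size $\lambda$. Now use 3.5. $\square_{0.3}$

## §4 Which cardinals have the dichotomy

In this section $\lambda>\operatorname{cf}(\lambda)=\aleph_0$, and $\mu$ is the least infinite cardinal with $2^\mu\ge\lambda$.

**4.1 Fact.** Exactly one of the following holds:

- (a) $\mu=\lambda$, that is, $\lambda$ is a strong limit;
- (b) $\mu<\lambda<\mu^{\aleph_0}$;
- (c) $\mu^{\aleph_0}<\lambda$.

In case (b), $\mu$ is $\aleph_0$ or a strong limit of cofinality $\aleph_0$, and $\lambda^{\aleph_0}=2^\mu$.

*Proof.* We have $\mu\le\lambda$, and $\mu^{\aleph_0}\ne\lambda$ by König's theorem. This gives the three cases.

Assume (b). If $\mu\le2^\kappa$ for an infinite $\kappa<\mu$, then $\mu^{\aleph_0}\le2^\kappa<\lambda$, which is false. So $\mu$ is $\aleph_0$ or a strong limit. Uncountable cofinality would then give $\mu^{\aleph_0}=\mu$, which is also false. Finally,

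$$2^\mu=\mu^{\aleph_0}\le\lambda^{\aleph_0}\le(2^\mu)^{\aleph_0}=2^\mu.\qquad\square_{4.1}$$

**4.2 Conclusion.**

1) In case (a), $(*)_\lambda$ holds.

2) In case (b), $(*)_\lambda$ holds for all systems with $|I|\le\mu$.

3) In case (c), $(*)_\lambda$ fails, for a strict system with $|I|=\mu^{\aleph_0}$.

*Proof.* For (1) and (2), apply 0.2 to $\mu$, noting that $\lambda<2^\mu=\lambda^{\aleph_0}$. For (3), apply 0.3 with $\theta=\mu^{\aleph_0}$, and recall that $\lambda<\lambda^{\aleph_0}$. $\square_{4.2}$

Part (1) is Shelah's theorem. The assumption of 0.4 excludes case (b), so 0.4 follows.

We now show that for $\mu=\aleph_0$ the bound $|I|\le\mu$ in 0.2 and 4.2(2) cannot be raised in ZFC. The methods are standard.

**4.3 Claim.** Assume $\lambda<2^{\aleph_0}$.

1) Martin's axiom implies $(*)_\lambda$.

2) In some c.c.c. extension $(*)_\lambda$ fails, for a system of finite abelian groups with $|I|=\aleph_1$.

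*Proof.* 1) Under Martin's axiom, a union of $\lambda$ meagre subsets of a Polish space is meagre [MaSo]. Hence a union of $\lambda$ sets with the Baire property has the Baire property.

Let $\mathcal A$ be a $(\lambda,I)$-system with $\operatorname{nu}(\mathcal A)\ge\lambda$, and fix $m$. For $n\ge m$ choose $x_n\in V_n\setminus\bigcup_tA^t$. The closed subgroup $K\subseteq V_m$ which these generate is a nondiscrete Polish group.

Fix $t$ and omit it. We first show that $A\cap K$ has the Baire property in $K$, by the usual argument for the Souslin operation. For $h\in H_n$ let

$$B_h=K\cap\{\sigma(h'):h'\in H,\ h'\restriction n=h\}.$$

Choose a Baire hull $C_h$ of $B_h$ inside the clopen set $\{f\in K:f\restriction n=\sigma_n(h)\}$. That is, $C_h\supseteq B_h$ has the Baire property, and every subset of $C_h\setminus B_h$ with the Baire property is meagre. Then

$$M_h=C_h\setminus\bigcup\{C_{h'}:h'\in H_{n+1}\text{ maps to }h\}$$

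is meagre. If $f\in\bigcup_{h\in H_0}C_h$ avoids all the $M_h$, we can choose a thread $\langle h_n\rangle\in H$ with $f\in C_{h_n}$ for all $n$, and so $f\in A$. Thus $A\cap K$ differs from $\bigcup_{h\in H_0}C_h$ by a meagre set.

A nonmeagre subgroup with the Baire property is open, by Pettis' theorem [Ke, 9.9]. Since $x_n\to e$ and $x_n\notin A$, the group $A\cap K$ is meagre.

It follows that $\bigcup_t\mathcal E_t$ is meagre in $K\times K$. By Mycielski's theorem [Ke, 19.1], there is a Cantor subset of $K$ with no pair of distinct points in this meagre relation. It is a separated subset of $V_m$ of size $2^{\aleph_0}=\lambda^{\aleph_0}$.

2) Regard ${}^\omega2$ as a vector space over $\mathbb Z/2\mathbb Z$, and fix a subspace $Y$ of size $\lambda$. We iterate a linear form of Solovay's almost disjoint coding, for $\omega_1$ steps with finite support.

At stage $\xi$, choose a complement $W_\xi$ of $Y$ in the current ${}^\omega2$. A condition consists of a finite sequence of continuous linear functionals and a finite set $E\subseteq W_\xi$. An extension may enlarge $E$ and append functionals which vanish on the old $E$. There are only countably many continuous functionals, so this forcing is $\sigma$-centred.

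Let $\langle\varphi_n:n<\omega\rangle$ be the generic sequence, and let $K_{\xi,m}=\bigcap_{n\ge m}\ker\varphi_n$, computed in the final model. By density, $W_\xi\subseteq\bigcup_mK_{\xi,m}$.

If $y\in Y\setminus\{0\}$ and $E\subseteq W_\xi$ is finite, then $y$ is outside the span of $E$. So some continuous functional vanishes on $E$ and not on $y$. By density again, $K_{\xi,m}\cap Y=\{0\}$.

In the final model take $G_n={}^n2$, and use the closed subgroups $K_{\xi,m}$ as the $A^t$, with their projections as the $H^t_n$. Each $Y\cap V_n$ is separated and has size $\lambda$.

Every member of $G$ appears at some stage $\xi<\omega_1$. So the $\lambda$ cosets $y+K_{\xi,m}$, for $y\in Y$, cover $G$. A separated set meets each of them at most once. Thus $\operatorname{nu}(\mathcal A)=^+\lambda<2^{\aleph_0}$. $\square_{4.3}$

**4.4 Questions.** The following are not decided here.

1) In case (c), does $(*)_\lambda$ hold when $I$ is finite, or when all the groups are abelian? The example of §3 uses uncountably many subgroups of a nonabelian group.

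2) In case (b) with $\mu>\aleph_0$, can $|I|\le\mu$ be weakened to $|I|\le\lambda$? This case occurs only when the singular cardinal hypothesis fails.
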